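\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\h}{\underline h}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\sm}{\smallsetminus}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}
\renewcommand{\thesection}{\Alph{section}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
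\newtheorem{rmk}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}

\begin{document}

\title{The construction problem for Hodge-Du Bois diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which numerical failures of purity and Poincar\'e duality occur on projective varieties with rational, or higher rational, singularities. Each of them occurs in every birational class. In all dimensions we also find every universal linear inequality between Hodge-Du Bois numbers, both for arbitrary singularities and at each level of higher rationality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies which numbers can appear in the Hodge diamond of a singular projective variety, and how the answer depends on the singularities.

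Varieties are irreducible and defined over $\C$. For a projective variety $X$ of dimension $n$, the \emph{Hodge-Deligne numbers} and the \emph{Hodge-Du Bois numbers} are
$$
h_k^{p,q}(X):=\dim \gr_F^p\gr^W_{p+q}H^k(X,\C),\qquad \h^{p,q}(X):=\dim \gr_F^pH^{p+q}(X,\C).
$$
We write $h(X)$ for the array formed by the former, and $\h(X)$ for the diamond formed by the latter. Extending work of Friedman-Laza \cite{FL} and Shen-Venkatesh-Vo \cite{SVV}, Park and Popa \cite[Theorem A]{PP} proved that if $X$ has normal pre-$m$-rational singularities, then $x=\h(X)$ satisfies
\begin{equation}\label{eqn:sym}
x^{p,q}=x^{q,p}=x^{n-p,n-q}=x^{n-q,n-p}\qquad\text{for } 0\le p\le m,\ 0\le q\le n. \tag{$\mathrm{Sym}_m$}
\end{equation}
Here $m=0$ means rational singularities, and $m=-1$ means no condition. The theorem controls the outer $m+1$ layers of the diamond. It leaves open what the singularities impose on the remaining square, and the results of \cite{PP25} on threefolds show that there are inequalities to be found there. We address three questions:

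\smallskip
\noindent
(i) Which failures of symmetry actually occur?

\smallskip
\noindent
(ii) Which relations and inequalities hold for all diamonds in a given class of singularities?

\smallskip
\noindent
(iii) To what extent can the diamond be prescribed?

\smallskip
These are singular versions of the construction problem surveyed by Simpson \cite{Simpson}. For smooth varieties we refer to Schreieder \cite{Schreieder} and Paulsen-Schreieder \cite{PaS}.

\smallskip
\noindent
{\bf The possible failures of symmetry.}
We define the \emph{asymmetry} $\alpha(X)$ to be the array
$$
\alpha_k^{p,q}(X):=\begin{cases}
h_k^{p,q}(X) & \text{if } p+q<k,\\
h_k^{p,q}(X)-h_{2n-k}^{n-q,n-p}(X) & \text{if } p+q=k>n,\\
0&\text{otherwise.}
\end{cases}
$$
The first line records the failure of purity, and the second the failure of duality. The asymmetry determines all the differences $\h^{p,q}-\h^{q,p}$ and $\h^{p,q}-\h^{n-p,n-q}$, and it vanishes exactly when they all do. Our first result answers question (i) completely for every $m\ge 0$.

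\begin{introthm}\label{thm:asymmetry}
Let $n\ge 1$ and $m\ge 0$. A collection of integers $\alpha_k^{p,q}=\alpha_k^{q,p}$ is the asymmetry of an $n$-dimensional projective variety with normal pre-$m$-rational singularities if and only if all $\alpha_k^{p,q}\ge 0$, and $\alpha_k^{p,q}=0$ unless
$$
\min\{p,q\}\ge m+1+\max\{0,k-n\}\qquad\text{and}\qquad \big(p+q<k\ \text{ or }\ p+q=k>n\big).
$$
In this case, every birational class of dimension $n$ contains a projective variety with asymmetry $\alpha$ and with only $m$-rational hypersurface singularities of multiplicity two.
\end{introthm}

Necessity follows from known results; the restriction on the weights was derived from \cite{PP} by Burke-Popa-Shen \cite{BPS}. The new statement is the converse. Every failure of purity or duality that is not excluded by \eqref{eqn:sym} occurs, with any multiplicity, and independently of all the others.

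\smallskip
\noindent
{\bf All linear inequalities.}
Let $x=(x^{p,q})_{0\le p,q\le n}$ be a collection of real numbers, extended by zero to other indices. We define $\mathcal P_{n,m}$ to be the polyhedron of those $x\ge 0$ that satisfy $x^{0,0}=x^{n,n}=1$, the equalities \eqref{eqn:sym}, and
\begin{equation}\label{eqn:ineq}
x^{q,p}-\sum_{i<p}\big(x^{i,p+q-i}-x^{p+q-i,i}\big)\ \le\ \min\big\{x^{p+j,q+j},\,x^{q+j,p+j}\big\} \tag{$*$}
\end{equation}
for all $0\le p\le q\le n$ and $0\le j\le \max\{0,n-p-q\}$.

\begin{introthm}\label{thm:polyhedron}
For all $n\ge 1$ and $m\ge -1$, the closed convex hull of the Hodge-Du Bois diamonds of $n$-dimensional projective varieties with normal pre-$m$-rational singularities (arbitrary singularities if $m=-1$) is equal to $\mathcal P_{n,m}$.
\end{introthm}

In other words, \eqref{eqn:ineq} holds on every projective variety, and the conditions defining $\mathcal P_{n,m}$ imply every other universal linear inequality, with or without constant term. The case $j=0$ of \eqref{eqn:ineq} is due to Friedman-Laza \cite[Lemma 3.23]{FL}. The inequalities with $j>0$ replace the Lefschetz inequalities of the smooth case, and they rest on an argument of Bj\"orner-Ekedahl \cite{BE}. The main point of the theorem is that the list is complete. For smooth varieties the analogous list is not, since for instance $h^{1,1}>h^{2,0}$ on every smooth projective surface; see \cite{Schreieder}, which also raises the problem of finding all inequalities in a fixed dimension.

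Our examples have only hypersurface and quotient singularities. Hence the polyhedron does not shrink if we also require the varieties to be Cohen-Macaulay, to have local cohomological defect zero or, when $m\ge 0$, to be klt. Theorems \ref{thm:asymmetry} and \ref{thm:polyhedron} also hold with pre-$m$-rationality replaced by the weaker condition $D_m$ of \cite{PP} and \cite{DOR}.

\smallskip
\noindent
{\bf Prescribing the diamond.}
An array is \emph{$d$-admissible} if it satisfies the standard restrictions on the Hodge-Deligne numbers in dimension $d$; see Definition \ref{defn:admissible}. We write $a\langle r\rangle$ for the array obtained from $a$ by raising degrees by $2r$ and types by $(r,r)$. The next result says that, up to a fixed number of Tate classes, any admissible array can be added to the inner square.

\begin{introthm}\label{thm:exact}
Let $m\ge 0$ and $n\ge 2m+2$. There is an array $\tau$, depending only on $n$ and $m$ and with nonzero entries only of the form $\tau_{2p}^{p,p}=\tau_{2n-2p}^{n-p,n-p}$, that has the following property. For every projective variety $Y$ of dimension $n$ and every integral $(n-2m-2)$-admissible array $a$, there is a projective birational morphism $X\to Y$ with
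$$
h(X)=h(Y)+a\langle m+1\rangle+\tau.
$$
It is an isomorphism away from finitely many smooth points of $Y$, over which $X$ has only quotient singularities and $m$-rational hypersurface singularities.
\end{introthm}

For instance, a fixed translate of the set of all lattice points of $\mathcal P_{n,0}$ with $x^{1,0}=\cdots=x^{n,0}=0$ consists of diamonds of rational klt varieties. Some correction $\tau$ is unavoidable; see Remark \ref{rmk:limits}. The construction also shows that the theorem of Park and Popa accounts for all equations, linear or not.

\begin{introcor}\label{cor:congruences}
Let $m\ge 0$ and $N\ge 2$. Every integral diamond $x$ that satisfies $x^{0,0}=1$ and \eqref{eqn:sym} is congruent modulo $N$ to the diamond of a projective variety with $m$-rational hypersurface singularities. In particular, every polynomial relation between the Hodge-Du Bois numbers of such varieties follows from $x^{0,0}=1$ and \eqref{eqn:sym}.
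\end{introcor}

For hypersurfaces in projective space with arbitrary singularities, no correction is needed. If $X\subset\PP^{n+1}$ is a hypersurface, then by weak Lefschetz and Deligne's bounds, $h(X)-h(\PP^n)$ is supported where $k\ge n$ and $\min\{p,q\}\ge k-n$. Away from the edge $\min\{p,q\}=k-n$ it is arbitrary.

\begin{introthm}\label{thm:hypersurfaces}
Let $n\ge 2$, and let $a_k^{p,q}=a_k^{q,p}$ be non-negative integers that vanish unless $k\ge n$, $p+q\le k$ and $\min\{p,q\}>k-n$. Then there is an irreducible hypersurface $X\subset \PP^{n+1}$ with $h(X)=h(\PP^n)+a$.
\end{introthm}

\smallskip
\noindent
{\bf What symmetry detects.}
Park and Popa ask how far a symmetric diamond is from forcing $X$ to be a rational homology manifold. Their results show that, for normal pre-$m$-rational singularities, the two conditions are equivalent when $n\le 2m+3$; see \cite[Corollary 7.5 and Theorem 10.1]{PP}. As a complement to the results above, we show that this range is optimal.

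\begin{introthm}\label{thm:symmetry}
The diamond of a projective variety $X$ is fully symmetric if and only if $H^\bullet(X,\Q)$ satisfies Poincar\'e duality. For all $m\ge 0$ and $n\ge 2m+4$, there are $n$-dimensional projective varieties $X_1$ and $X_2$ with $m$-rational hypersurface singularities such that:

\noindent
(i) $\h(X_1)$ is fully symmetric, but $H^\bullet(X_1,\Q)\to\IH^\bullet(X_1,\Q)$ is not an isomorphism.

\noindent
(ii) $H^\bullet(X_2,\Q)\to\IH^\bullet(X_2,\Q)$ is an isomorphism, but $X_2$ is not a rational homology manifold.
\end{introthm}

\smallskip
\noindent
{\bf The construction.}
Admissible arrays form a simplicial cone. We realize every multiple of each extremal ray by a singular cyclic cover of a fixed toric variety. Repeated blow-ups in codimension two then add quadratic terms to the local equations. Each of these moves the cohomology one layer inward and raises the level of rationality by one. Finally, a toric modification of bounded complexity places the whole construction over a single smooth point, so that different rays can be added without interacting.

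The classes of type $(j,0)$ come from the hyperelliptic curves used by Schreieder \cite{Schreieder}, following Cynk-Hulek \cite{CH}. The idea of adjusting inner Hodge numbers within a birational class is from \cite{PaS}, where this is done modulo an integer for smooth varieties. Theorem \ref{thm:hypersurfaces} uses affine modifications, as in Kaliman-Zaidenberg \cite{KZ}.

\smallskip
\noindent
{\bf Example: Threefolds.}
For an arbitrary projective threefold, a typical instance of \eqref{eqn:ineq} is
$$
\h^{1,1}+\h^{2,0}-\h^{0,2}\le \h^{2,2}.
$$
With rational singularities the boundary of the diamond is symmetric, and the complete list of remaining inequalities, apart from non-negativity, is
$$
1\le \h^{1,1}\le\h^{2,2},\qquad \h^{1,0}\le \h^{2,1}\le \h^{1,2}.
$$
By \cite{PP25}, the difference $\h^{2,2}-\h^{1,1}$ is the $\Q$-factoriality defect, and $\h^{1,2}-\h^{2,1}$ is the amount by which the sum of the local analytic defects exceeds it. Theorem \ref{thm:asymmetry} says that these two numbers take all pairs of non-negative values in every birational class.

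\section{Preliminaries}

\subsection{Higher rational singularities}\label{scn:sing}
Let $\underline\Omega_X^p$ be the Du Bois complexes of a variety $X$ of dimension $n$, and let $\mathbb D_X=R\mathcal Hom(\,\cdot\,,\omega_X^\bullet)[-n]$. Following \cite{SVV}, $X$ is \emph{pre-$m$-rational} if $\mathbb D_X(\underline\Omega_X^{n-p})$ has no cohomology in positive degrees for $p\le m$. A hypersurface is \emph{$m$-rational} if $\Omega_X^p\to\mathbb D_X(\underline\Omega_X^{n-p})$ is an isomorphism for $p\le m$; for $m\ge 0$ it is then normal and pre-$m$-rational. Condition $D_m$ asks that $\underline\Omega_X^p\to\mathbb D_X(\underline\Omega_X^{n-p})$ be an isomorphism for $p\le m$.

\begin{thm}[{\cite[Theorems A and 7.1]{PP}}]\label{thm:PP}
If a projective variety has normal pre-$m$-rational singularities, or more generally satisfies $D_m$, then its diamond satisfies \eqref{eqn:sym}.
\end{thm}

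We use two kinds of singularities in our constructions. Quotient singularities are normal and pre-$m$-rational for all $m$, since their Du Bois complexes are maximal Cohen-Macaulay sheaves; see \cite[Section 4]{SVV}. The second kind is the following.

\begin{defn}
Let $m\ge 0$. An \emph{$m$-split double point} is a singular point given in suitable local analytic coordinates by
$$
f(x)=t_1u_1+\cdots+t_{m+1}u_{m+1},\qquad f\neq 0.
$$
\end{defn}

\begin{lem}\label{lem:split}
An $m$-split double point is $m$-rational.
\end{lem}

\begin{proof}
A hypersurface singularity is $m$-rational if and only if its minimal exponent is greater than $m+1$; see Saito's appendix to \cite{FL}, or \cite{MP}. The minimal exponent of $f$ is positive, and that of the quadratic form is $m+1$. These add by the Thom-Sebastiani theorem \cite[Theorem 0.8]{Saito94}.
\end{proof}

\subsection{Admissible arrays}\label{scn:arrays}
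An \emph{array} is a finitely supported collection of real numbers $a_k^{p,q}=a_k^{q,p}$. We call $k$ the degree and $p+q$ the weight of an entry, and we abbreviate $a^{p,q}:=a_{p+q}^{p,q}$. The \emph{diamond} and the \emph{shifts} of $a$ are given by
$$
\underline a^{p,q}:=\sum_{q'}a_{p+q}^{p,q'},\qquad a\langle r\rangle_k^{p,q}:=a_{k-2r}^{p-r,q-r}.
$$
We use $h(Z)$ also for reducible $Z$, and write $h_c(Z)$ for the array of cohomology with compact support. For $m\ge -1$ we set
$$
I_{n,m}:=\big\{(k;p,q)\ \big|\ p+q\le k,\ \ \min\{p,q\}\ge m+1+\max\{0,k-n\}\big\}.
$$
This set is empty if $n<2m+2$. Otherwise it is the shift of $I_{n-2m-2,-1}$ by $\langle m+1\rangle$.

\begin{defn}\label{defn:admissible}
An array $a$ is \emph{$n$-admissible} if it is non-negative, is supported on $I_{n,-1}$, and satisfies
\begin{equation}\label{eqn:top-heavy}
a^{p,q}\le a^{p+j,q+j}\qquad\text{whenever } j\ge 0 \text{ and } p+q+j\le n.
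\end{equation}
\end{defn}

The following is the argument of \cite{BE}, keeping track of Hodge types.

\begin{prop}\label{prop:admissible}
If $X$ is a projective variety of dimension $n$, then $h(X)$ is $n$-admissible.
\end{prop}

\begin{proof}
The condition on the support is \cite[Th\'eor\`eme 8.2.4]{Deligne}. By \cite[Theorem 1.8]{Weber}, the kernel of $H^k(X,\Q)\to\IH^k(X,\Q)$ is $W_{k-1}H^k(X,\Q)$. If $\eta$ is an ample class and $k+j\le n$, then $\eta^j$ is injective on $\IH^k(X,\Q)$ by hard Lefschetz. It therefore induces an injection $\gr^W_kH^k(X,\Q)\to \gr^W_{k+2j}H^{k+2j}(X,\Q)$ of type $(j,j)$.
\end{proof}

Let $[k;p,q]$ be the array with entry $1$ at $(k;p,q)$ and at $(k;q,p)$, and $0$ elsewhere. The \emph{generators in dimension $n$} are the following $n$-admissible arrays:

\smallskip
\noindent
$\bullet$ the \emph{strings} $\sigma^{p,q}:=\sum_{i=0}^{n-p-q}[p+q+2i;p+i,q+i]$, for $p\ge q\ge 0$ and $p+q\le n$;

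\smallskip
\noindent
$\bullet$ the \emph{singletons} $[k;p,q]$, for $(k;p,q)\in I_{n,-1}$ with $p\ge q$, and with $p+q<k$ or $p+q=k>n$.

\smallskip
We define $\alpha(a)$ by the formula in the Introduction. The operator $\alpha$ is linear, kills the strings, and fixes the singletons.

\begin{lem}\label{lem:generators}
Every $n$-admissible array $a$ is a non-negative combination of generators, with integer coefficients if $a$ is integral. The singletons in this combination add up to $\alpha(a)$.
\end{lem}

\begin{proof}
If $p+q>n$, then \eqref{eqn:top-heavy} with $j=p+q-n$ gives $a^{n-q,n-p}\le a^{p,q}$. Hence $\alpha(a)$ is a non-negative combination of singletons. What remains is
$$
a-\alpha(a)=\sum_{p\ge q\ge 0,\ p+q\le n}\big(a^{p,q}-a^{p-1,q-1}\big)\,\sigma^{p,q},
$$
whose coefficients are non-negative by \eqref{eqn:top-heavy} with $j=1$.
\end{proof}

Finally, an integral array $\tau$ is \emph{$n$-balanced} if its nonzero entries are all of the form $\tau^{p,p}$ with $0\le p\le n$, and $\tau^{p,p}=\tau^{n-p,n-p}$. Then $\alpha(\tau)=0$, and $\tau\langle 1\rangle$ is $(n+2)$-balanced. The array of a projective simplicial toric variety of dimension $n$ is $n$-balanced, and it is determined by the numbers of cones of each dimension \cite[Chapter 12]{CLS}.

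\section{Constraints on the diamond}

\subsection{The inequalities}
The diamond does not remember the weights. We determine which diamonds can be given weights in an admissible way.

\begin{prop}\label{prop:projection}
A non-negative collection $x=(x^{p,q})_{0\le p,q\le n}$ is the diamond of an $n$-admissible array if and only if it satisfies \eqref{eqn:ineq}. If $x$ is integral, the array can be chosen integral.
\end{prop}

\begin{proof}
For $p\le q$ and $k=p+q$, the left hand side of \eqref{eqn:ineq} is
$$
\lambda^{p,q}:=\sum_{i\ge q}x^{i,k-i}-\sum_{i<p}x^{i,k-i}.
$$
Suppose that $x=\underline a$ with $a$ admissible. The first sum is the total of the entries $a_k^{i,i'}$ with $i\ge q$. Apart from $a_k^{q,p}$, all of these have $i'<p$, so their transposes $a_k^{i',i}$ appear in the second sum. Hence $\lambda^{p,q}\le a^{p,q}$, and \eqref{eqn:ineq} follows from \eqref{eqn:top-heavy}.

Conversely, assume \eqref{eqn:ineq}. Write $(p,q)\preceq(p+j,q+j)$ if $0\le j\le\max\{0,n-p-q\}$. For $j>0$, this says that the two degrees $p+q$ and $p+q+2j$ add up to at most $2n$, so the relation is transitive. For $0\le p\le q\le n$, we set
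$$
a^{p,q}=a^{q,p}:=\max\Big(\{0\}\cup\big\{\lambda^{p',q'}\ \big|\ p'\ge 0,\ (p',q')\preceq(p,q)\big\}\Big).
$$
These numbers satisfy \eqref{eqn:top-heavy} by transitivity, and $\lambda^{p,q}\le a^{p,q}\le\min\{x^{p,q},x^{q,p}\}$ by \eqref{eqn:ineq}.

It remains to choose the entries of weight $<k$ in each degree $k$. They must account for the masses $y_i:=x^{i,k-i}-a^{i,k-i}\ge 0$, where $\max\{0,k-n\}\le i\le\min\{k,n\}$. The inequality $\lambda^{k-q,q}\le a^{k-q,q}$ says that
$$
\sum_{i\ge q}y_i\le\sum_{i<k-q}y_i\qquad\text{for all } q\ge k/2.
$$
Going through the indices $i\ge k/2$ in decreasing order, we can therefore match the mass at $i$ with an equal amount of unused mass at indices $i'<k-i$. An amount $c$ matched between $i$ and $i'$ is accounted for by $c\,[k;i,i']$. An amount $c$ left over at an index $i'<k/2$ is accounted for by $c\,[k;i',i']$. All these entries lie in $I_{n,-1}$ and have weight $<k$. If $x$ is integral, every choice can be made integral.
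\end{proof}

\subsection{The effect of partial symmetry}
The part of the next lemma concerning weights is contained in \cite[Lemma 3.23]{FL} and \cite{BPS}. We need it for abstract arrays.

\begin{lem}\label{lem:face}
If $a$ is $n$-admissible and $\underline a$ satisfies \eqref{eqn:sym}, then $\alpha(a)$ is supported on $I_{n,m}$.
\end{lem}

\begin{proof}
Call a position $(p,q)$ in the diamond \emph{outer} if $\min\{p,q\}\le m$ or $\max\{p,q\}\ge n-m$. With $k=p+q$, this means that $\min\{p,q\}\le m+\max\{0,k-n\}$. At outer positions we have $\underline a^{p,q}=\underline a^{q,p}=\underline a^{n-q,n-p}$.

Suppose that $a$ has nonzero entries of weight $<k$ in degree $k$, and let $i$ be the smallest superscript occurring in them. None of them has $k-i$ as a superscript, so
$$
\underline a^{k-i,i}=a^{k-i,i}=a^{i,k-i}<\underline a^{i,k-i}.
$$
Thus $(i,k-i)$ is not outer, and all these entries lie in $I_{n,m}$. It follows that $\underline a^{p,q}=a^{p,q}$ at every outer position, so that $a^{p,q}=a^{n-q,n-p}$ there. This gives the claim for the remaining entries of $\alpha(a)$.
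\end{proof}

\section{Constructions I: The extremal rays}

\subsection{Cyclic covers of toric varieties}\label{scn:covers}
A \emph{cyclic datum} of degree $e$ consists of a smooth projective toric variety $W$, a dense open set $U\subset W$ whose complement is a divisor (possibly empty, and not necessarily toric), and a unit $F$ on $U$. It determines the $\mu_e$-torsor $\widetilde U=\{y^e=F\}$ over $U$. For a character $\chi$ of $\mu_e$, let $M_\chi$ be the $\chi$-eigenspace of $H_c^\bullet(\widetilde U,\C)$, with its Hodge and weight filtrations. We set
$$
M:=\bigoplus_{\chi\neq 1}M_\chi.
$$
Two observations compute all the examples we need.

\smallskip
\noindent
(1) The \emph{product} of two data of the same degree is $(W_1\times W_2,U_1\times U_2,F_1F_2)$. Its torsor is the quotient of $\widetilde U_1\times\widetilde U_2$ by the antidiagonal $\mu_e$. By the K\"unneth formula, $M_\chi=M_{1,\chi}\otimes M_{2,\chi}$.

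\smallskip
\noindent
(2) If $U\simeq\Gm\times U'$ and $F$ is the first coordinate, then $M=0$. Indeed, the action of $\mu_e$ on $\widetilde U$ then extends to an action of the connected group $\Gm$.

\begin{lem}\label{lem:elementary}
For every $e$ and every $\chi\neq 1$, the following data have the indicated $M_\chi$. Here $o$ is a point of $\{1\}\times\PP^l$, and $l\ge 0$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|l}
 & W & U & F & M_\chi\\ \hline
\mathsf P_l & \PP^l & \PP^l & 1 & H^\bullet(\PP^l)\\
\mathsf A & \PP^1 & \A^1 & 1 & \C(-1) \text{ in degree } 2\\
\mathsf B & \PP^1\times\PP^1 & \{xw\neq 1\}\subset\A^2 & 1-xw & \C(-1)\text{ in degree } 2\\
\mathsf C_l & \Bl_o(\PP^1\times\PP^l) & (\Gm\times\PP^l)\sm\{o\} & x & \C(0)\text{ in degree } 1
\end{array}
$$
\end{lem}

\begin{proof}
The first two torsors are trivial. For $\mathsf B$, the functions $F$ and $x$ identify $U\cap\{x\neq 0\}$ with $\Gm^2$, so this open set contributes nothing by (2). Its complement is an affine line on which $F=1$. For $\mathsf C_l$, observation (2) applies to $\Gm\times\PP^l$. The long exact sequence then identifies $M_\chi$ with the $\chi$-eigenspace of the fiber over $o$, placed in degree $1$.
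\end{proof}

For classes that are not of Tate type we use, as in \cite[Section 3]{Schreieder}, the smooth projective curve $C$ of genus $g\ge1$ with affine equation
$$
y^2=1-z^N,\qquad N=2g+1.
$$
The group $\Gamma=\mu_N\times\mu_2$ acts on $C$, with quotient $\PP^1$. The forms $z^{i-1}dz/y$ with $1\le i\le g$ are a basis of $H^{1,0}(C)$. Hence $H^1(C,\C)$ is the sum of one-dimensional eigenspaces for the $2g$ characters $\psi\otimes\mathrm{sgn}$ with $\psi\neq1$, half of type $(1,0)$ and half of type $(0,1)$. We denote by $G_j$ the kernel of the multiplication map $\Gamma^j\to\Gamma$.

\begin{lem}\label{lem:V}
For $j\ge 1$, let $\mathsf V_j$ be the datum of degree $2$ with $W=(\PP^1)^j$ and
$$
F=\Big(1-\frac{z^N}{x_2\cdots x_j}\Big)\prod_{i=2}^j(1-x_i),\qquad U=\big\{(z,x_2,\dots,x_j)\in\A^1\times\Gm^{j-1}\ \big|\ F\neq 0\big\}.
$$
Then the array of $M$ is $g\,[j;j,0]$.
\end{lem}

\begin{proof}
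The group $\mu_N$ acts on $\widetilde U$ through the coordinate $z$. Thus $M$ is the sum of the eigenspaces of $\Gamma$ for the characters $\gamma=\psi\otimes\mathrm{sgn}$. Put $x_1=z^N/(x_2\cdots x_j)$. The quotient $U/\mu_N$ is $(\A^1\sm\{1\})\times(\Gm\sm\{1\})^{j-1}$, with coordinates $x_1,\dots,x_j$ and $F=\prod_{i=1}^j(1-x_i)$. We may replace $x_1$ by the coordinate $F\in\Gm$, so the eigenspace with $\psi=1$ vanishes by (2).

Let now $\psi\neq 1$. Removing the locus $z=0$, which is fixed by $\mu_N$, does not change the eigenspace. Let $C^\circ\subset C$ be the affine open set $yz\neq 0$. The formulas $z=\prod z_i$, $y=\prod y_i$ and $x_i=z_i^N$ define a morphism
$$
(C^\circ)^j/G_j\longrightarrow \widetilde U\cap\{z\neq 0\}.
$$
It is a morphism of $\Gamma$-torsors over $(\Gm\sm\{1\})^j$, hence an isomorphism. The $\gamma$-eigenspace is therefore $H_c^\bullet(C^\circ)_\gamma^{\otimes j}$. Since $\gamma$ is nontrivial on the stabilizer of each point of $C\sm C^\circ$, this equals $H^1(C)_\gamma^{\otimes j}$. We obtain $g$ lines of type $(j,0)$ and $g$ lines of type $(0,j)$, all in degree $j$.
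\end{proof}

\begin{lem}\label{lem:datum}
Let $\rho$ be a generator in dimension $d\ge 0$. For every $g\ge 1$, there is a cyclic datum of dimension $d$ for which $M$ has array $g\rho$. The variety $W$ depends only on $\rho$.
\end{lem}

\begin{proof}
Write $\rho=\sigma^{p,q}$ or $\rho=[k;p,q]$. Put $j=p-q\ge 0$ and, in the second case, $s=k-p-q$. We take the following product:
\begin{equation}\label{eqn:recipe}
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll}
\mathsf V_j\times\mathsf B^{q}\times\mathsf P_{d-p-q} & \text{if }\rho\text{ is a string},\\
\mathsf V_j\times\mathsf A^{k-d}\times\mathsf B^{q-(k-d)}\times\mathsf C_0^{s} & \text{if }\rho\text{ is a singleton and } k\ge d,\\
\mathsf V_j\times\mathsf B^{q}\times\mathsf C_0^{s-1}\times\mathsf C_{d-k} & \text{if }\rho\text{ is a singleton and } k<d.
\end{array}
\end{equation}
If $j\ge 1$, the degree is $e=2$. If $j=0$, we omit $\mathsf V_j$ and take $e=g+1$, so that there are $g$ nontrivial characters. The exponents are non-negative, because $q\ge k-d$ on $I_{d,-1}$, and because $s\ge 1$ for a singleton with $k<d$. Each product has dimension $d$. Its array is $g\rho$ by (1) and Lemmas \ref{lem:elementary} and \ref{lem:V}.
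\end{proof}

We now compactify the cover so that it is totally ramified along the entire boundary. It is essential not to normalize it.

\begin{prop}\label{prop:cover}
Let $\rho$, $g$ and $W$ be as in Lemma \ref{lem:datum}. There is a smooth projective toric variety $E$, which is a $\PP^1$-bundle over $W$, and a reduced divisor $S\subset E$ with
$$
h(S)=h(W)+g\rho.
$$
If $\rho$ is a singleton other than $[2d;d,d]$, then $S$ is irreducible.
\end{prop}

\begin{proof}
Let $D=W\sm U$. For $c\gg 0$, the function $F$ defines a section of $\OO_W(cD)^{\otimes e}$ whose zero set is exactly $D$. Let $S$ be the divisor $y^e=F$ in the total space of $\OO_W(cD)$. It is finite over $W$, hence closed in $E=\PP(\OO_W\oplus\OO_W(cD))$, and it is reduced since it is generically \'etale over $W$. The variety $E$ is toric, as it is the projectivization of a sum of line bundles on $W$.

The $\mu_e$-invariant part of $H^\bullet(S)$ is $H^\bullet(W)$. Since $\mu_e$ fixes $S\sm\widetilde U$ pointwise, the sum of the other eigenspaces is $M$. This gives the formula. For a singleton other than $[2d;d,d]$, the product \eqref{eqn:recipe} has a factor $\mathsf V_j$, $\mathsf B$ or $\mathsf C_l$. Then $F$ has a simple zero along some prime divisor, so $y^e-F$ is irreducible.
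\end{proof}

\subsection{Strings on orbifolds}
Strings can be realized by much milder singularities. The following is a variant of the quotients studied in \cite[Section 3]{Schreieder}.

\begin{lem}\label{lem:orbifold}
Let $\sigma^{p,q}\neq\sigma^{0,0}$ be a string in dimension $n$. There is an array $b$ and a constant $c>0$ such that, for every $g\ge 1$, some $n$-dimensional projective variety with quotient singularities has array $b+cg\,\sigma^{p,q}$.
\end{lem}

\begin{proof}
By taking a product with $\PP^{n-p-q}$, we may assume that $n=p+q$. Suppose first that $j=p-q\ge 1$, and let $Z=C^j/G_j$. Then
$$
H^\bullet(Z,\C)=\bigoplus_\gamma H^\bullet(C,\C)_\gamma^{\otimes j}=H^\bullet\big((\PP^1)^j,\C\big)\oplus V,
$$
where $V$ has array $g\,[j;j,0]$. The involution in $\Gamma=\Gamma^j/G_j$ acts by $1$ on the first summand and by $-1$ on $V$. If $q=0$, we take $Z$. Otherwise, let $Q$ be a smooth quadric of dimension $2q$, with the involution given by a double cover $Q\to\PP^{2q}$. Its anti-invariant cohomology is $\Q(-q)$ in degree $2q$, and we take $(Z\times Q)/\mu_2$.

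If $p=q\ge 1$, let $Z$ instead be the double cover of $\PP^1\times\PP^1$ branched along a smooth curve of bidegree $(2,2g)$. This is a rational surface with Euler characteristic $4g+4$, so its anti-invariant cohomology is $\Q(-1)^{4g}$ in degree $2$. We conclude as before, with $q-1$ in place of $q$.
\end{proof}

\section{Constructions II: Modifications over a smooth point}

\subsection{Suspension}\label{scn:suspension}
We have no control over the singularities of the divisors in Proposition \ref{prop:cover}. The following operation improves them, while retaining their cohomology.

\begin{lem}\label{lem:blowup}
Let $T$ be a projective variety with quotient singularities, $E$ a smooth prime divisor contained in the smooth locus of $T$, and $S\subset E$ a reduced divisor. Then
$$
h(\Bl_ST)=h(T)+h(S)\langle 1\rangle.
$$
The singular points of $\Bl_ST$ over $S$ map bijectively to those of $S$. Where $S\subset E$ is given by $f(x)=0$, they are given by $f(x)=tu$.
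\end{lem}

\begin{proof}
Locally the ideal of $S$ in $T$ is $(t,f(x))$. The two charts of the blow-up are $f=tu$ and $t=vf$, and the second is smooth. This gives the description of the singularities.

The exceptional locus $P$ is a $\PP^1$-bundle over $S$, so $h(P)=h(S)+h(S)\langle 1\rangle$. There is an exact sequence of mixed Hodge structures
$$
\cdots\to H^k(T)\to H^k(\Bl_ST)\oplus H^k(S)\to H^k(P)\to\cdots.
$$
Since $T$ satisfies Poincar\'e duality and the blow-up has degree one, $H^k(T)\to H^k(\Bl_ST)$ is injective. The sequence thus breaks into short exact sequences, and the formula follows.
\end{proof}

Let $S$ be a reduced divisor in a smooth projective toric variety $E$. We define its \emph{suspension} to be
$$
S':=\Bl_{S\times\{0\}}(E\times\PP^1).
$$
The center is the zero scheme of a regular section of $\OO_E(S)\oplus\OO_{\PP^1}(1)$ on $E\times\PP^1$. Hence $S'$ is a prime divisor in the associated $\PP^1$-bundle $E'$, which is again smooth, projective and toric. Let $S^{(r)}\subset E^{(r)}$ be the result of $r$ suspensions. If $\dim S=d$, then $\dim S^{(r)}=d+2r$, and Lemma \ref{lem:blowup} gives
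\begin{equation}\label{eqn:suspension}
h(S^{(r)})=h(S)\langle r\rangle+\tau_r,
\end{equation}
where $\tau_r$ is $(d+2r)$-balanced and depends only on $r$ and $h(E)$. For $r\ge 1$, the singularities of $S^{(r)}$ are $(r-1)$-split double points.

\subsection{Toric varieties as exceptional divisors}
The bundles $E^{(r)}$ become more and more twisted as $g$ grows. We can nevertheless extract them from a smooth point with a bounded number of exceptional divisors.

\begin{lem}\label{lem:toric}
Let $E$ be a smooth projective toric variety of dimension $n-1\ge 1$, whose fan has $\nu$ rays. There is a projective simplicial toric variety $T$, whose fan has at most $n+\nu+2$ rays, and a toric morphism $T\to\PP^n$ which is an isomorphism away from one fixed point $o$, such that $E$ is isomorphic to a divisor over $o$ contained in the smooth locus of $T$.
\end{lem}

\begin{proof}
Let $v_1,\dots,v_\nu\in\Z^{n-1}$ be the primitive generators of the rays. Choose an ample toric divisor $\sum a_iD_i$ on $E$ with all $a_i>0$, and set
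$$
w_0=(0,1),\qquad w_i=(v_i,a_i)\in\Z^{n-1}\oplus\Z.
$$
Choose a basis $e_1,\dots,e_n$ of $\Z^n$ whose sum is $w_0$, and let $\Sigma$ be the cone that it spans. We view $\Sigma$ as the cone of the point $o$ in the fan of $\PP^n$. After replacing the ample divisor by a large multiple, all the $w_i$ lie in the interior of $\Sigma$.

We subdivide $\Sigma$ by assigning heights $\omega$ to the vectors $e_i$ and $w_i$; see \cite[Section 15.2]{CLS}. The cones of this subdivision are spanned by the sets $\{\ell=\omega\}$, where $\ell$ runs over the linear functions with $\ell\le\omega$ on all these vectors. We start with
$$
\omega(w_0)=-1,\qquad \omega(w_1)=\cdots=\omega(w_\nu)=0,\qquad \omega(e_i)\gg 0.
$$
Let $\gamma$ be a maximal cone in the fan of $E$. By ampleness, there is a linear function $m_\gamma$ with $m_\gamma(v_i)=a_i$ for $v_i\in\gamma$, and $m_\gamma(v_i)<a_i$ otherwise. The function $\ell(v,a)=m_\gamma(v)-a$ agrees with $\omega$ on the lattice basis $\{w_0\}\cup\{w_i\mid v_i\in\gamma\}$, and is strictly smaller than $\omega$ on the other vectors. Hence this basis spans a cone $\widehat\gamma$ of the subdivision. This remains true after a small generic rational perturbation of $\omega$, which makes the subdivision simplicial.

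The smooth cones $\widehat\gamma$ cover a neighborhood of $w_0$, and modulo $w_0$ they form the fan of $E$. So the divisor of the ray $w_0$ is isomorphic to $E$, and it lies in the smooth locus. A subdivision defined by heights gives a projective morphism. Since no proper face of $\Sigma$ is subdivided, this morphism is an isomorphism away from $o$. It is then the blow-up of an ideal cosupported at $o$ by \cite[Exercise II.7.11(c)]{Hartshorne}, and we let $T$ be the blow-up of $\PP^n$ along that ideal.
\end{proof}

We call a projective birational morphism of varieties $Z\to\PP^n$ a \emph{point modification} if it is an isomorphism away from one point. Its \emph{contribution} is $h(Z)-h(\PP^n)$.

\begin{prop}\label{prop:local}
Let $m\ge 0$ and $d=n-2m-2\ge 0$. Let $\rho$ be a generator in dimension $d$, and let $g\ge 1$. There is a point modification $Z\to\PP^n$ with contribution
$$
g\rho\langle m+1\rangle+\tau_{\rho,g},
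$$
where $\tau_{\rho,g}$ is $n$-balanced. It can be chosen to satisfy either one of the following:

\noindent
(i) $Z$ has only $m$-split double points.

\noindent
(ii) $Z$ has only $m$-split double points and quotient singularities, and $\tau_{\rho,g}$ lies in a finite set depending only on $n$ and $m$.
\end{prop}

\begin{proof}
Take $S\subset E$ from Proposition \ref{prop:cover}, and suspend $m$ times. Then $E^{(m)}$ has dimension $n-1$, and the number of rays in its fan does not depend on $g$. Embed it in $T$ by Lemma \ref{lem:toric}, and let $Z=\Bl_{S^{(m)}}T$. By Lemma \ref{lem:blowup} and \eqref{eqn:suspension},
$$
h(Z)=h(T)+\tau_m\langle 1\rangle+h(W)\langle m+1\rangle+g\rho\langle m+1\rangle.
$$
The first three terms are $n$-balanced. The second and third do not depend on $g$, and the first takes finitely many values since the number of rays of $T$ is bounded. The singularities of $Z$ are $m$-split double points over $S^{(m)}$, and those of $T$ elsewhere. As there are finitely many generators, this proves (ii). For (i), we first replace $T$ by a projective toric resolution which is an isomorphism over its smooth locus \cite[Theorem 11.1.9]{CLS}.
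\end{proof}

\subsection{Adding contributions}

\begin{lem}\label{lem:transplant}
Let $Z\to\PP^n$ be a point modification at $o$, and let $y$ be a smooth point of a projective variety $Y$ of dimension $n$. There is a projective birational morphism $f\colon X\to Y$, which is an isomorphism away from $y$ and is analytically isomorphic to $Z\to\PP^n$ near $y$, such that
$$
h(X)-h(Y)=h(Z)-h(\PP^n).
$$
\end{lem}

\begin{proof}
As above, $Z$ is the blow-up of an ideal cosupported at $o$. We transport this ideal to $y$ by means of \'etale coordinates, and blow it up. Let $\Phi$ be the fiber over $y$, which is also the fiber over $o$, and let $i\colon\{y\}\hookrightarrow Y$ be the inclusion. We have a triangle
$$
\Q_Y\to Rf_*\Q_X\to i_*A\xrightarrow{+1},
$$
where $A$ computes the reduced cohomology of $\Phi$, and so lives in degrees $\le 2n-2$. The connecting morphism is adjoint to a map $A\to i^!\Q_Y[1]\simeq\Q[1-2n]$, hence it is zero. We obtain short exact sequences
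$$
0\to H^k(Y)\to H^k(X)\to\widetilde H^k(\Phi)\to 0,
$$
whose maps are pullbacks and thus respect the mixed Hodge structures. The same applies to $Z\to\PP^n$.
\end{proof}

Point modifications can therefore be performed at any number of distinct smooth points, and their contributions add. Let $\Lambda$ be the group of $n$-balanced arrays with $\tau^{0,0}=0$; it contains all the $\tau_{\rho,g}$. Let $\Lambda^+\subset\Lambda$ be the monoid generated by those contributions of smooth point modifications that lie in $\Lambda$.

\begin{lem}\label{lem:equalize}
For any $\tau_1,\dots,\tau_s\in\Lambda$, there is $\tau\in\Lambda$ such that $\tau-\tau_i\in\Lambda^+$ for all $i$.
\end{lem}

\begin{proof}
We identify a balanced array with the polynomial $\sum\tau^{p,p}\xi^p$. Blowing up a copy of $\PP^a$ in a smooth $n$-fold adds
$$
\beta_a=(1+\xi+\cdots+\xi^a)(\xi+\cdots+\xi^{n-a-1}).
$$
By blowing up a point, and then a linear subspace of the exceptional divisor, we see that $\Lambda^+$ contains $\beta_0$, as well as $\beta_0+\beta_a$ for $1\le a\le n/2-1$. Now $\beta_0$ and the differences
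$$
\beta_a-\beta_{a-1}=\xi^{a+1}+\cdots+\xi^{n-a-1}
$$
form a basis of $\Lambda$. We can therefore write $\tau_i=\gamma_i-\gamma_i'$ with $\gamma_i,\gamma_i'\in\Lambda^+$, and take $\tau=\sum\gamma_i$.
\end{proof}

\section{Proofs of the main results}

\subsection{Exact realization}

\begin{proof}[Proof of Theorem \ref{thm:asymmetry}]
If $X$ has normal pre-$m$-rational singularities, then $\alpha(X)\ge 0$ by Proposition \ref{prop:admissible} and Lemma \ref{lem:generators}. It is supported on $I_{n,m}$ by Theorem \ref{thm:PP} and Lemma \ref{lem:face}.

Conversely, let $\alpha$ be as in the statement, and let $Y$ be a smooth projective variety in the given birational class. If $\alpha=0$, we take $Y$. Otherwise $d=n-2m-2\ge 0$, and $\alpha=\sum g_\rho\,\rho\langle m+1\rangle$ for some singletons $\rho$ in dimension $d$ and integers $g_\rho\ge 1$. We perform the modifications of Proposition \ref{prop:local}(i) at distinct points of $Y$. By Lemma \ref{lem:transplant}, the resulting variety has
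$$
h(X)=h(Y)+\alpha+\sum\tau_{\rho,g_\rho}.
$$
The first and last terms have no asymmetry, so $\alpha(X)=\alpha$. The singularities of $X$ are $m$-rational double points by Lemma \ref{lem:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Lemma \ref{lem:generators}, we can write $a=\sum g_\rho\,\rho$ with distinct generators $\rho$ and integers $g_\rho\ge 1$. We perform the modifications of Proposition \ref{prop:local}(ii) at distinct smooth points of $Y$. This adds $a\langle m+1\rangle+\tau'$ to $h(Y)$, where $\tau'$ lies in a finite subset of $\Lambda$ depending only on $n$ and $m$. Let $\tau$ be the array that Lemma \ref{lem:equalize} associates to this subset. Smooth modifications at further points then add $\tau-\tau'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:congruences}]
By \cite[Theorem 2]{PaS}, every fully symmetric integral diamond with $x^{0,0}=1$ is congruent modulo $N$ to that of a smooth projective variety. This settles the case $n<2m+2$, so let $d=n-2m-2\ge 0$.

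The generators in dimension $d$ span the group of all integral arrays supported on $I_{d,-1}$. This group contains $[p+q;p,p]$ and $[p+q;p,q]$ for $0\le p\le q\le d$, and their diamonds span $\Z^{(d+1)^2}$. Modulo $N$ all coefficients can be taken non-negative. Hence there is an integral $d$-admissible array $a$ such that the diamond $x'$ of $a\langle m+1\rangle$ is congruent to $x$ on the inner square. Then $x-x'$ is fully symmetric modulo $N$.

By Proposition \ref{prop:local}(i), there are point modifications with $m$-rational hypersurface singularities whose contributions add up to $a\langle m+1\rangle+\tau'$, for some $\tau'\in\Lambda$. We perform them on a smooth variety whose diamond is congruent to $x-x'-\underline{\tau}'$.

For the last assertion, use \eqref{eqn:sym} and $x^{0,0}=1$ to eliminate the redundant variables. It suffices to consider polynomials with integer coefficients in the remaining ones. If such a polynomial vanishes on all our diamonds, then its value at each lattice point is divisible by every $N$, so it is zero.
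\end{proof}

\subsection{The convex hull}

\begin{proof}[Proof of Theorem \ref{thm:polyhedron}]
Let $\mathcal H$ be the closed convex hull in question. We have $\mathcal H\subset\mathcal P_{n,m}$ by Theorem \ref{thm:PP} and Propositions \ref{prop:admissible} and \ref{prop:projection}.

Let $\mathcal R$ consist of the strings other than $\sigma^{0,0}=h(\PP^n)$, together with the singletons supported on $I_{n,m}$ other than $[2n;n,n]$. For each $\rho\in\mathcal R$, there are varieties in our class with arrays $b+cg\rho$ for all $g\ge 1$, where $b$ and $c>0$ do not depend on $g$. For strings this is Lemma \ref{lem:orbifold}. For singletons it is Theorem \ref{thm:exact} with $Y=\PP^n$ if $m\ge 0$, and Proposition \ref{prop:cover} with $d=n$ if $m=-1$. Since $\mathcal H$ is closed and convex, each $\underline\rho$ lies in its recession cone. Therefore
$$
\h(\PP^n)+\sum_{\rho\in\mathcal R}\R_{\ge 0}\cdot\underline\rho\ \subset\ \mathcal H.
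$$

Now let $x\in\mathcal P_{n,m}$. By Proposition \ref{prop:projection}, it is the diamond of an admissible array $a$, which we write as a combination of generators by Lemma \ref{lem:generators}. By Lemma \ref{lem:face}, the singletons that occur are supported on $I_{n,m}$. Since $x^{0,0}=x^{n,n}=1$, the coefficient of $\sigma^{0,0}$ is $1$ and that of $[2n;n,n]$ is $0$. Hence $x$ belongs to the set displayed above.
\end{proof}

If moreover $m=0$, $n\ge 2$, and $x$ is integral with $x^{p,0}=0$ for $p>0$, then no string $\sigma^{p,0}$ with $p>0$ occurs in $a$. Thus $a=h(\PP^n)+a'\langle 1\rangle$ with $a'$ integral and $(n-2)$-admissible, and Theorem \ref{thm:exact} realizes $x+\underline\tau$ by a rational klt variety, as stated in the Introduction.

\begin{rmk}[{\bf Limits of the results}]\label{rmk:limits}
We do not classify all diamonds, and not every lattice point of $\mathcal P_{n,m}$ occurs. On the boundary there are nonlinear restrictions from birational geometry: a surface with rational singularities and $\h^{2,0}>0$ has $\h^{1,0}\le\h^{2,0}+1$. When the diagonal entries are small, the cup product gives further restrictions. For example, suppose that $n\ge 6$ and $h(X)=h(\PP^n)+\sigma^{2,1}$, and let $0\neq v\in H^{2,1}(X)$. As in the proof of Theorem \ref{thm:symmetry} below, the Hodge-Riemann relations hold on $H^\bullet(X)$, so $v\bar v\neq 0$. Since $(v\bar v)^2=0$, this class is not a multiple of the cube of an ample class, contradicting $\h^{3,3}=1$.

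For $m=-1$, Proposition \ref{prop:cover} realizes every multiple of each allowed singleton as an asymmetry. We have not shown that every sum of them is realized on a single irreducible variety, which is why Theorem \ref{thm:asymmetry} assumes $m\ge 0$.
\end{rmk}

\subsection{Hypersurfaces in projective space}

\begin{proof}[Proof of Theorem \ref{thm:hypersurfaces}]
We may assume that $a\neq 0$. Put $d=n-2$, and write $a=\sum_{i=1}^bg_i\rho_i\langle 1\rangle$ with $g_i\ge 1$. Here each $\rho_i$ is a generator in dimension $d$: either a singleton of degree at least $d$, or a string $\sigma^{p,q}$ with $p+q=d$. In both cases, the open set $U_i$ given by \eqref{eqn:recipe} is the complement of a (possibly empty) hypersurface in $\A^d$. After multiplying $F_i$ by the $e_i$-th power of a unit on $U_i$, we may assume that it is a polynomial with zero set $\A^d\sm U_i$. As in Proposition \ref{prop:cover}, the reduced hypersurface $S_i=\{y^{e_i}=F_i(x)\}\subset\A^{d+1}$ then satisfies
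$$
h_c(S_i)=[2d;d,d]+g_i\rho_i.
$$

Choose distinct $t_1,\dots,t_b\in\C$, and a polynomial $G(t,x,y)$ with $G(t_i,x,y)=y^{e_i}-F_i(x)$ for all $i$. Let $P(t)=\prod(t-t_i)$, and set
$$
X_0=\{uP(t)=G(t,x,y)\}\subset\A^{n+1}.
$$
This is irreducible, since the equation is linear in $u$ with coprime coefficients. It is the union of the closed set $Z=\coprod S_i\times\A^1$, where $P=0$, and the open set $O\simeq(\A^1\sm\{t_1,\dots,t_b\})\times\A^{n-1}$. We have
$$
h_c(Z)=b\,[2n-2;n-1,n-1]+a,\qquad h_c(O)=b\,[2n-1;n-1,n-1]+[2n;n,n].
$$
The only connecting map that can be nonzero is $H_c^{2n-2}(Z)\to H_c^{2n-1}(O)$. Its dual is the residue map, which sends the class $d\log(t-t_i)\in H^1(O)$ to a nonzero multiple of the cycle $[S_i\times\A^1]$. These cycles are linearly independent, so the connecting map is surjective. Hence $h_c(X_0)=[2n;n,n]+a$.

Finally, we apply the automorphism $u\mapsto u+t^c$ of $\A^{n+1}$ with $c\gg 0$, after which the leading form of the equation is $t^{c+b}$. The closure $X$ of $X_0$ then meets the hyperplane at infinity in a linear space $\PP^{n-1}$. The restriction $H^\bullet(X)\to H^\bullet(\PP^{n-1})$ is surjective, so
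$$
h(X)=h_c(X_0)+h(\PP^{n-1})=h(\PP^n)+a.
$$
\end{proof}

\subsection{Symmetry and Poincar\'e duality}
For a reduced hypersurface $Z=\{f=0\}$ in a complex manifold, let $\K_Z$ be the kernel of the surjection of perverse sheaves $\Q_Z[\dim Z]\to\IC_Z$. It underlies the RHM-defect object of \cite{PP}. By \cite{Massey22}, it is isomorphic to the kernel of $T-\mathrm{id}$ on the perverse vanishing cycles of $f$, where $T$ is the monodromy. The vanishing cycles of $tu$ have rank one and trivial monodromy. The Sebastiani-Thom isomorphism \cite{Massey01} therefore shows that $\K_{S^{(r)}}$ and $\K_S$ are locally isomorphic, when viewed as complexes on the singular locus of $S$.

\begin{proof}[Proof of Theorem \ref{thm:symmetry}]
By Lemma \ref{lem:generators}, and Lemma \ref{lem:face} with $m=n$, full symmetry is equivalent to $\alpha(X)=0$. Suppose that this holds. Then $H^\bullet(X,\Q)$ is pure, so it is a Hodge substructure of $\IH^\bullet(X,\Q)$, stable under an ample class $\eta$. Its Betti numbers are symmetric, so it satisfies hard Lefschetz, and its Lefschetz decomposition is induced by that of $\IH^\bullet(X,\Q)$. By the Hodge-Riemann relations for intersection cohomology \cite{Saito88, dCM}, the intersection pairing restricts to a nondegenerate pairing on $H^\bullet(X,\Q)$. This is Poincar\'e duality. Conversely, the cap product with $[X]$ factors through intersection cohomology. Poincar\'e duality therefore implies purity, and then $\alpha(X)=0$.

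For the examples, we may assume that $n=2m+4$, by taking products with projective spaces. We start with two surfaces, each a double cover embedded in a toric $\PP^1$-bundle as in Proposition \ref{prop:cover}. For a surface $S$ with smooth normalization $\nu$, we have $\K_S=(\nu_*\Q/\Q)[1]$.

Let $S_1$ be the double cover $y^2=\ell^2q$ of $\PP^2$, where $q$ defines a smooth conic and $\ell$ a tangent line. Its normalization is a smooth quadric, in which the preimage of the line consists of two lines from different rulings. Hence $\K_{S_1}=j_!\Q_{\A^1}[1]$, where $j\colon\A^1\hookrightarrow\PP^1$ is the complement of the point of tangency in the line. The map from $H^2$ of the quadric to $H^2_c(\A^1)$ takes the difference of the degrees on the two lines, so it is surjective. It follows that $h(S_1)=h(\PP^2)$.

Let $S_2$ be the double cover of $\PP^1\times\PP^1$ with branch divisor $2(\{0\}\times\PP^1)+\PP^1\times\{0,\infty\}$. Its normalization is $\PP^1\times\PP^1$, and $\K_{S_2}=j_!L[1]$, where now $j\colon\Gm\hookrightarrow\PP^1$ and $L$ has rank one and monodromy $-1$.

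We set $X_i=S_i^{(m+1)}$. These varieties have dimension $2m+4$, and their singularities are $m$-split double points. Both sheaves $j_!\Q_{\A^1}$ and $j_!L$ are determined by their local isomorphism types, so $\K_{X_i}\simeq\K_{S_i}$. By \eqref{eqn:suspension} we have $\alpha(X_1)=0$, while the hypercohomology of $\K_{X_1}$ is nonzero. This proves (i). The complex $\K_{X_2}$ is nonzero, but its hypercohomology vanishes since $H_c^\bullet(\Gm,L)=0$. This proves (ii).
\end{proof}

\end{document}
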